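\documentclass[11pt]{amsart}
\usepackage{amssymb, tikz}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Sig}{\widetilde\Sigma}

\begin{document}

\title[Rigid modules and simple curves in rank 3]
{A short proof of the correspondence between rigid modules and simple curves in rank 3}
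\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of K.-H. Lee and K. Lee that the rigid indecomposable modules of a $2$-complete rank $3$ quiver correspond bijectively to certain simple curves on a torus. The proof uses only textbook facts.
\end{abstract}

\maketitle

\section{Introduction}

Modules over an algebra can often be drawn as curves on a surface in such a way that extensions appear as crossings. For path algebras, K.-H. Lee and K. Lee \cite{LL} represented the positive real roots by curves and posed the following problem.

\begin{prob}\label{prob}
Show that the dimension vectors of the rigid indecomposable modules of an acyclic quiver are exactly the roots that can be drawn without self-intersections.
\end{prob}

Here a module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$, and the dimension vectors in question are the \emph{real Schur roots}. The \emph{rank} of a quiver is its number of vertices. An acyclic quiver is \emph{$2$-complete} if any two vertices are joined by at least two arrows. In rank $3$ the surface is a torus, and the relevant curves $\eta_z$ are indexed by
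\[ \ZZ=\{(a,b,c)\in\Z^3 : \gcd(b,c)=1\}. \]
The curve $\eta_z$ follows the vector $(b,c)$ and has a spiral at each end, whose winding is given by $a$. The edges that it crosses determine a root $\beta(\eta_z)$. Our purpose is to give a simple proof of the main theorem of \cite{LL} (Theorems 1.2 and 4.2 there).

\begin{Thm}\label{thm-intro}
Let $\Q$ be a $2$-complete quiver of rank $3$. For each $z\in\ZZ$ there is a rigid indecomposable module $M_z$ of dimension vector $\beta(\eta_z)$, unique up to isomorphism. The map $z\mapsto M_z$ is a bijection from $\ZZ$ onto the set of isomorphism classes of rigid indecomposable modules.
\end{Thm}

The proof rests on two observations. First, going once around a lattice triangle gives an identity (Lemma \ref{lem-triangle}) which shows that the roots $\beta(\eta_z)$ are those obtained from the simple roots by mutation. Second, the dimension vectors of the submodules of a non-simple rigid indecomposable module $M$ span a polytope, and a face of this polytope provides two smaller rigid indecomposable modules whose span contains the dimension vector of $M$ (Lemma \ref{lem-face}). An induction on $\dim M$ then needs only the integer solutions of $a^2+mab+b^2=1$. Apart from injectivity, the argument applies to every acyclic quiver of rank $3$.

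Several proofs are already known. The original one \cite{LL} starts from the Caldero--Keller theorem \cite{CK} and follows the denominators of cluster variables through seven cases. Felikson and Tumarkin \cite{FT} treated $2$-complete quivers of any rank, using the theory of $c$-vectors. Nguyen \cite{Ng} solved Problem \ref{prob} for all acyclic quivers by letting the braid group act on curves, following Bessis \cite{Be}. His proof is the closest to ours, and we also compare curves and modules through a braid group orbit. However, he quotes from Igusa and Schiffler \cite{IS} both the transitivity of the braid group on the factorizations of a Coxeter element and the description of real Schur roots by such factorizations (see also \cite{HK}). That description depends on Crawley-Boevey's transitivity theorem for exceptional sequences \cite{CB2}, which in turn depends on perpendicular categories and a theorem of Schofield \cite{Sc1, Ri}. We use none of these results. What is needed from them in rank $3$ is proved from scratch in Section \ref{sec-proof}. We do not treat higher ranks.

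The ingredients have the following sources. Triples of vectors $(u,u+v,v)$ and empty lattice triangles already occur in \cite{LL}. Theorem \ref{thm-dist} is a known consequence of \cite{CB2}, and Lemma \ref{lem-exc} is the usual mutation of exceptional objects \cite{GR, Bo}. Lemma \ref{lem-face} is a weak form of Schofield's theorem, and the linear form in its proof comes from \cite{Sc2}. The polytope of submodules was studied by Baumann, Kamnitzer and Tingley \cite{BKT}, and its vertices for a rigid module were characterized by Fei \cite{Fe}. Derksen and Weyman \cite{DW} use faces of cones of weights in a similar way. Our contribution is the short direct route through these ideas.

\section{Preliminaries}

\subsection{Rigid modules}
Let $\Q$ be an acyclic quiver with vertices $1,2,3$, numbered so that every arrow $i\to j$ has $i<j$. Modules are finite-dimensional representations of $\Q$ over an algebraically closed field $k$. We write $[M]\in\Z^3$ for the dimension vector of $M$, and $\alpha_i=[S_i]$ for those of the simple modules. The Euler form is the bilinear form on $\Z^3$ with
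\[ \langle [M],[N]\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N). \]
We use the following standard facts; see \cite[\S\S1--3]{CB1} and \cite[Chapter I]{Ha}.
\begin{enumerate}
\item[(F1)] We have $\Ext^2=0$. Hence $\Ext^1(M,N)\to\Ext^1(U,C)$ is onto whenever $U$ is a submodule of $M$ and $C$ is a quotient of $N$. Also, every indecomposable object of the bounded derived category $D^b(\Q)$ is a shift of a module.
\item[(F2)] If $M$ is rigid and indecomposable, then $\End(M)=k$. In particular $\langle[M],[M]\rangle=1$.
\item[(F3)] Rigid modules with the same dimension vector are isomorphic.
\end{enumerate}

\subsection{Real roots and reflections}
Put $(x,y)=\langle x,y\rangle+\langle y,x\rangle$. A vector $x\in\Z^3$ with $\langle x,x\rangle=1$ defines an involution
\[ r_x(y)=y-(x,y)\,x, \]
which determines $x$ up to sign. The Weyl group $W$ is generated by the $s_i=r_{\alpha_i}$, and $wr_xw^{-1}=r_{wx}$ for $w\in W$. The \emph{real roots} are the vectors $w\alpha_i$, and the \emph{reflections} are the conjugates of the $s_i$. Every real root is positive or negative, so each reflection equals $r_\beta$ for exactly one positive real root $\beta$. If $\Q$ is $2$-complete, then $W$ is the free product of the three groups $\{1,s_i\}$ \cite[Proposition 3.13]{Ka}.

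\section{Real Schur roots and curves on the torus}

\subsection{Curves and their roots}
We use the triangulation of $\R^2$ from \cite{LL}, given by the three families of lines
\[ \T_1=\{y\in\Z\},\qquad \T_2=\{x+y\in\Z\},\qquad \T_3=\{x\in\Z\}. \]
To keep track of spirals, we replace each lattice point $p$ by its circle of directions, whose points are written $(p;\varphi)$ with $\varphi\in\R/2\pi\Z$. Call the resulting surface $\Sig$. For real numbers $\varphi$ and $\varphi'$, the \emph{turn at $p$ from $\varphi$ to $\varphi'$} is the path $t\mapsto(p;(1-t)\varphi+t\varphi')$. In $\Sig$ the edges of the triangulation are disjoint, and each triangle becomes a hexagon having one edge in each $\T_i$.

Let $\gamma$ be a path in $\Sig$ whose endpoints are not on edges. Make it transverse to the edges, and suppose that it crosses $\T_{i_1},\dots,\T_{i_n}$ in this order. Put
\[ s(\gamma)=s_{i_1}\cdots s_{i_n}\in W. \]
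Homotopies always fix endpoints unless we say otherwise. They change the word $i_1\cdots i_n$ only by inserting or deleting pairs $ii$, so $s(\gamma)$ is a homotopy invariant. It is multiplicative under concatenation. It is also invariant under the maps $q\mapsto p\pm q$ for $p\in\Z^2$, because they preserve each $\T_i$.

\begin{Def}
A path $\eta$ from $(0;\pi/4)$ to a point $(p;5\pi/4)$ is \emph{admissible} if $s(\eta)$ is a reflection. The corresponding positive real root is denoted by $\beta(\eta)$.
\end{Def}

\subsection{The curves $\eta_z$}
Given $z=(a,b,c)\in\ZZ$, put $v=(b,c)$ and $\theta_v=\arg(v)-2\pi a$, where $0\le\arg(v)<2\pi$. This identifies $\ZZ$ with the set of primitive vectors $v\in\Z^2$ equipped with a choice of argument $\theta_v\in\R$. We usually write $v$ in place of $z$. The curve $\eta_z=\eta_v$ consists of
\begin{enumerate}
\item the turn at $0$ from $\pi/4$ to $\theta_v$,
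\item the line segment from $0$ to $v$,
\item the turn at $v$ from $\theta_v+\pi$ to $5\pi/4$.
\end{enumerate}
Pushing the two turns slightly off their circles gives the two symmetric spirals of \cite[\S4.2]{LL}. We put $r(v)=s(\eta_v)$.

\begin{Exa}\label{ex-simple}
Give $(1,0)$, $(1,1)$, $(0,1)$ the arguments $0$, $\pi/4$, $\pi/2$. Each of the three curves crosses a single edge, and
\[ r(1,0)=s_1,\qquad r(1,1)=s_2,\qquad r(0,1)=s_3. \]
\end{Exa}

\begin{Thm}\label{thm-main}
Every $\eta_z$ is admissible, and the roots $\beta(\eta_z)$, $z\in\ZZ$, are exactly the real Schur roots of $\Q$. If $\Q$ is $2$-complete, then $z\mapsto\beta(\eta_z)$ is injective.
\end{Thm}

By (F3), this implies Theorem \ref{thm-intro}. Its proof is given in Section \ref{subsec-dist}.

\subsection{Mutations of frames}
A \emph{frame} is a pair $(u,v)$ of elements of $\ZZ$ with $\det(u,v)=1$ and $\theta_u<\theta_v<\theta_u+\pi$. We then give $u+v$ its argument between $\theta_u$ and $\theta_v$, and obtain two new frames
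\[ \mu_1(u,v)=(u+v,v),\qquad \mu_2(u,v)=(u,u+v). \]
A frame amounts to a matrix in $SL_2(\Z)$ together with an argument of either one of its columns. Hence $\mu_1$ and $\mu_2$ are bijections of the set of frames, and every element of $\ZZ$ belongs to a frame.

\begin{Lem}\label{lem-frames}
The group generated by $\mu_1$ and $\mu_2$ is transitive on frames.
\end{Lem}

\begin{proof}
The two elementary matrices generate $SL_2(\Z)$, so it is enough to connect frames with the same matrix. The map $\mu_1\mu_2^{-1}\mu_1$ sends $(u,v)$ to $(v,-u)$, with arguments $\theta_v$ and $\theta_u+\pi$. Its fourth power therefore fixes the matrix and adds $2\pi$ to both arguments.
\end{proof}

\begin{Lem}\label{lem-triangle}
For every frame $(u,v)$ we have $r(u)\,r(u+v)\,r(v)=s_1s_2s_3$.
\end{Lem}

\begin{proof}
Put $w=u+v$. The three paths $\eta_u$, $u-\eta_w$ and $-v+\eta_v$ join up to a path
\[ \gamma:\quad (0;\pi/4)\longrightarrow(u;5\pi/4)\longrightarrow(-v;\pi/4)\longrightarrow(0;5\pi/4), \]
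and $s(\gamma)=r(u)r(w)r(v)$. The line segments in $\gamma$ are the sides of the triangle $\Delta$ with vertices $0$, $u$, $-v$. The picture shows the case of Example \ref{ex-simple}.
\begin{center}
\begin{tikzpicture}[scale=0.8]
\fill[gray!15] (0,0)--(3,0)--(0,-3)--cycle;
\filldraw[fill=white,draw=gray] (0,0) circle (0.5);
\filldraw[fill=white,draw=gray] (3,0) circle (0.5);
\filldraw[fill=white,draw=gray] (0,-3) circle (0.5);
\draw[red,thick,->] (45:0.5) arc (45:0:0.5) -- (2.5,0) arc (180:225:0.5)
 -- (0.354,-2.646) arc (45:90:0.5) -- (0,-0.5) arc (270:225:0.5);
\draw[blue,very thick,dotted] (0:0.5) arc (0:-90:0.5);
\node at (0,0) {\small $0$};
\node at (3,0) {\small $u$};
\node at (0,-3) {\small $-v$};
\node at (1,-1) {\small $\Delta$};
\node[red] at (1.9,-1.7) {\small $\gamma$};
\end{tikzpicture}
\end{center}
The two turns at $u$ combine to the turn from $\theta_u+\pi$ to $\theta_w+\pi$. The two turns at $-v$ combine to the turn from $\theta_w$ to $\theta_v$. Since $\theta_u<\theta_w<\theta_v<\theta_u+\pi$, these are the interior angles of $\Delta$ at $u$ and $-v$.

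As $\det(u,v)=1$, the only lattice points in $\Delta$ are its vertices. So $\Delta$ becomes a hexagonal disc in $\Sig$, and apart from its first and last turns, $\gamma$ now runs along five sides of this disc. Replace them by the sixth side, which is the turn at $0$ from $\theta_u$ to $\theta_v-\pi$. The first turn of $\gamma$ goes from $\pi/4$ to $\theta_u$, and the last one can be written as the turn from $\theta_v-\pi$ to $-3\pi/4$. Thus $\gamma$ is homotopic to the turn at $0$ from $\pi/4$ to $-3\pi/4$, which crosses $\T_1$, $\T_2$, $\T_3$ in this order.
\end{proof}

\subsection{Distinguished bases}\label{subsec-dist}
Let $(x_1,x_2,x_3)$ be a basis of $\Z^3$ consisting of real roots, and let $i\in\{1,2\}$. A \emph{mutation at $i$} replaces the pair $(x,y)=(x_i,x_{i+1})$ by
\[ (r_xy,\;x)\qquad\text{or}\qquad(y,\;r_yx). \]
These two operations are inverse to each other, and the result is again a basis of real roots. A basis is \emph{distinguished} if it is obtained from $(\alpha_1,\alpha_2,\alpha_3)$ by mutations.

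\begin{Thm}\label{thm-dist}
A positive vector is a real Schur root if and only if, up to sign, it belongs to a distinguished basis.
\end{Thm}

We prove this in Section \ref{sec-proof}, and first deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Attach to a frame the triple $R(u,v)=(r(u),r(u+v),r(v))$, and consider the two bijections of $W^3$ given by
\[ h_1(g_1,g_2,g_3)=(g_2,\;g_2^{-1}g_1g_2,\;g_3),\qquad
   h_2(g_1,g_2,g_3)=(g_1,\;g_2g_3g_2^{-1},\;g_2). \]
The triples $R(\mu_i(u,v))$ and $h_i(R(u,v))$ have the same first and last entries by definition, and the same product by Lemma \ref{lem-triangle}. So they are equal. By Lemma \ref{lem-frames} and Example \ref{ex-simple}, the triples $R(u,v)$ therefore form the orbit of $(s_1,s_2,s_3)$ under the group generated by $h_1$ and $h_2$.

The mutations of a basis at $i$ act on $(r_{x_1},r_{x_2},r_{x_3})$ as $h_i^{\pm1}$. Hence the same orbit consists of the triples of reflections of the distinguished bases. The first assertion now follows from Theorem \ref{thm-dist}.

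Suppose that $\Q$ is $2$-complete and $r(v)=r(v')$. Since $W$ is a free product, the words of $\eta_v$ and $\eta_{v'}$ become equal after deleting pairs $ii$, and each deletion is realized by a homotopy. A hexagon has only one edge with each label, so the resulting paths cross the same edges in the same order and end in the same hexagon. That hexagon contains only one point of the form $(p;5\pi/4)$. Hence $\eta_v$ and $\eta_{v'}$ have the same endpoint and are homotopic. The polar angle about the origin is a continuous map $\Sig\to\R/2\pi\Z$, and its net change along $\eta_v$ is $\theta_v-\pi/4$. So $\theta_v=\theta_{v'}$ as well.
\end{proof}

We also recover the form of the result asked for in Problem \ref{prob}.

\begin{Cor}
Let $\Q$ be $2$-complete. A positive real root is a real Schur root if and only if it is the root of an admissible curve with no self-intersections on the torus $\R^2/\Z^2$.
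\end{Cor}

\begin{proof}
Draw the spirals of $\eta_v$ small and with strictly monotone radius. On the torus they are antipodal at each radius, hence disjoint. The segment between them is embedded because $v$ is primitive. So $\eta_v$ has no self-intersections.

Conversely, let $\eta$ be admissible and without self-intersections. Its image is a simple closed curve, which we may take to be smooth, passing through the image $o$ of $\Z^2$ in the direction $\pi/4$. If it bounded a disc, then $\eta$ would be homotopic to a turn through $\pm\pi$. Then $s(\eta)$ would be $s_1s_2s_3$ or $s_3s_2s_1$, and neither is an involution.

A simple closed curve on the torus that bounds no disc is carried to a closed straight line by a smooth isotopy of the torus \cite[\S1.2]{FM}. After composing with translations, the isotopy fixes $o$. It moves $\eta$ to the segment from $0$ to a primitive vector $v$. Meanwhile the initial direction turns from $\pi/4$ to some argument $\theta_v$ of $v$, and the two ends of the curve remain opposite at $o$. Thus $\eta$ is homotopic to $\eta_v$, and Theorem \ref{thm-main} applies.
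\end{proof}

\section{Proof of Theorem \ref{thm-dist}}\label{sec-proof}

\subsection{Distinguished bases give real Schur roots}
A sequence of objects $E_1,\dots,E_n$ of $D^b(\Q)$ is \emph{exceptional} if $\RHom(E_i,E_i)=k$ for all $i$ and $\RHom(E_j,E_i)=0$ for $i<j$.

\begin{Lem}\label{lem-exc}
Every distinguished basis $(x_1,x_2,x_3)$ consists of the classes of an exceptional triple. In particular, each $x_i$ is a real Schur root up to sign, and $\langle x_j,x_i\rangle=0$ for $i<j$.
\end{Lem}

\begin{proof}
The triple $(S_1,S_2,S_3)$ is exceptional, so it suffices to lift mutations. Let $E,F$ be consecutive terms of an exceptional triple, with classes $x,y$. Put $V=\RHom(E,F)$, and complete the evaluation map to a triangle
\[ V\otimes E\longrightarrow F\longrightarrow L\longrightarrow. \]
Applying $\RHom(E,-)$ gives $\RHom(E,L)=0$. This and $\RHom(F,E)=0$ give
\[ \RHom(L,L)\cong\RHom(F,L)\cong\RHom(F,F)=k. \]
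So $(L,E)$ is exceptional. The required vanishing between $L$ and the remaining term of the triple is inherited from $E$ and $F$. Since $\langle y,x\rangle=0$, the class of $L$ is $y-\langle x,y\rangle x=r_xy$. Dually, the triangle $L'\to E\to V^*\otimes F\to$ gives an exceptional pair $(F,L')$ with classes $(y,r_yx)$.

Finally, an object $E$ with $\RHom(E,E)=k$ is a shift of a rigid indecomposable module by (F1).
\end{proof}

\subsection{Real Schur roots lie in distinguished bases}

\begin{Lem}\label{lem-two}
Let $(x_1,x_2,x_3)$ be a distinguished basis, and let $\xi\in\Z^3$ be a vector in the real span of $x_i$ and $x_{i+1}$ with $\langle\xi,\xi\rangle=1$. Then mutations at $i$ lead to a basis whose entry in position $i+1$ is $\pm\xi$.
\end{Lem}

\begin{proof}
Write $(x,y)=(x_i,x_{i+1})$, $m=\langle x,y\rangle$ and $\xi=ax+by$. Then $a$ and $b$ are integers with $a^2+mab+b^2=1$. In the two mutated bases,
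\[ \xi=b\,r_xy+(a+mb)\,x=(b+ma)\,y+a\,r_yx. \]
If $|a|\ge|b|\ge1$, then $|a+mb|=(b^2-1)/|a|<|a|$, so the first mutation decreases $|a|+|b|$. If $|b|\ge|a|\ge1$, the second one does. Hence we reach $ab=0$, that is, $\xi=\pm x$ or $\xi=\pm y$. One more mutation moves $x$ to position $i+1$ if necessary.
\end{proof}

\begin{Lem}\label{lem-face}
Let $M$ be a rigid indecomposable module that is not simple. Then there are rigid indecomposable modules $A$ and $B$, both of smaller dimension than $M$, such that $\langle[A],[B]\rangle=0$ and $[M]\in\R[A]+\R[B]$.
\end{Lem}

\begin{proof}
Let $P\subset\R^3$ be the convex hull of the dimension vectors of all submodules of $M$. For a submodule $0\ne N\ne M$ we have $\Ext^1(N,M)=0$ by (F1) and $\Hom(M,N)=0$ by (F2). Therefore
\[ \langle[N],[M]\rangle-\langle[M],[N]\rangle=\dim\Hom(N,M)+\dim\Ext^1(M,N)>0. \]
The left side is linear in $[N]$ and vanishes at $0$ and $[M]$. So the segment from $0$ to $[M]$ is an edge of $P$, and it is not all of $P$ because $M$ is not simple. Choose a two-dimensional face $\Phi$ of $P$ containing this edge (possibly $\Phi=P$). Choose a submodule $U$ such that $[U]$ is a vertex of $\Phi$ other than $0$ and $[M]$, and put $C=M/U$.

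Let $g\colon U\to C$ be a homomorphism. Its kernel and the preimage of $\im g$ in $M$ are submodules with dimension vectors $[U]-[\im g]$ and $[U]+[\im g]$. Since $[U]$ is a vertex of $P$, we get $g=0$. Thus $\Hom(U,C)=0$. By (F1), the groups $\Ext^1(U,C)$, $\Ext^1(U,M)$ and $\Ext^1(M,C)$ vanish. The exact sequences
\begin{gather*}
\Hom(U,C)\to\Ext^1(U,U)\to\Ext^1(U,M),\\
\Hom(U,C)\to\Ext^1(C,C)\to\Ext^1(M,C)
\end{gather*}
now show that $U$ and $C$ are rigid. Write $U=A\oplus A'$ and $C=B\oplus B'$ with $A$ and $B$ indecomposable. Then $A$ and $B$ are rigid and smaller than $M$, and $\langle[A],[B]\rangle=0$.

If the midpoint of two points of $P$ lies in the face $\Phi$, then so do both points. Apply this to $[A]$ and $[A']$, whose midpoint is $\frac12[U]$. Apply it also to the dimension vectors $[U]+[B]$ and $[U]+[B']$ of the preimages of $B$ and $B'$ in $M$, whose midpoint is $\frac12([U]+[M])$. It follows that $[A]$ and $[B]$ lie in the plane spanned by $\Phi$. They are linearly independent, because $\langle[A],[A]\rangle=1$, $\langle[A],[B]\rangle=0$ and $B\neq0$. So they span this plane, which contains $[M]$.
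\end{proof}

\begin{Exa}
Let $\Q$ have two arrows $i\to j$ for all $i<j$, and let $M$ be the projective module with $[M]=(1,2,6)$. Then $P$ is a pyramid with apex $[M]$ over the quadrilateral with vertices $0$, $(0,0,6)$, $(0,2,6)$, $(0,2,4)$. The two possible faces $\Phi$ give
\[ [M]=6\,(0,0,1)+(1,2,0)\qquad\text{and}\qquad[M]=2\,(0,1,2)+(1,0,2). \]
\end{Exa}

\begin{proof}[Proof of Theorem \ref{thm-dist}]
One direction is Lemma \ref{lem-exc}. For the other, let $M$ be rigid and indecomposable. We show by induction on $\dim M$ that $[M]$ belongs, up to sign, to a distinguished basis. This is clear if $M$ is simple. Otherwise take $A$ and $B$ as in Lemma \ref{lem-face}.

By induction, $\pm[A]$ is an entry of a distinguished basis $(x_1,x_2,x_3)$. A mutation can move an entry one place to the right, so we may assume $x_3=\pm[A]$. By Lemma \ref{lem-exc}, the linear form $\langle x_3,-\rangle$ is the third coordinate in this basis. Hence $[B]$ lies in the span of $x_1$ and $x_2$. By Lemma \ref{lem-two}, mutations at $1$ arrange that $x_2=\pm[B]$, and they do not change $x_3$. Now $[M]$ lies in the span of $x_2$ and $x_3$. By Lemma \ref{lem-two} again, mutations at $2$ produce a distinguished basis containing $\pm[M]$.
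\end{proof}

\end{document}
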